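\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\DeclareMathOperator{\Ult}{Ult}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\J}{\mathbb J}
\newcommand{\e}{\mathbf e}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{ex}[defin]{Example}
\newtheorem{quest}[defin]{Question}

\numberwithin{equation}{section}

\title[Abelian groups with countably compact powers]{Algebraic structure of Abelian groups of size continuum with countably compact powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC: primary 54H11, 22A05; secondary 20K45, 54D20, 54A35}

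\keywords{countable compactness, $p$-compactness, algebraically compact group, convergent sequences, topological group}

\begin{document}

\begin{abstract}
We classify, in ZFC, the Abelian groups of cardinality at most $\cc$ that admit a group topology whose $\omega$-th power is countably compact, and those that admit such a topology without non-trivial convergent sequences. These groups are algebraically compact, and the classification is given by explicit conditions on their cardinal invariants.

Assuming that $p$ is a selective ultrafilter, the same conditions classify the groups of cardinality at most $\cc$ that admit a $p$-compact group topology, with or without the restriction on convergent sequences. This answers questions of Bellini, Boero, Rodrigues and Tomita. Assuming GCH, we also classify the torsion-free Abelian groups of arbitrary cardinality that admit a $p$-compact group topology.
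\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}

Dikranjan and Tkachenko \cite{DT} proved from Martin's Axiom that a non-torsion Abelian group $G$ of cardinality $\cc$ carries a countably compact group topology exactly when its free rank is $\cc$ and each subgroup $dG[n]$ is finite or has cardinality $\cc$. Bellini, Boero, Rodrigues and Tomita \cite{BBRT} derived this from $\cc$ selective ultrafilters. Hru\v s\'ak, van Mill, Ramos-Garc\'ia and Shelah \cite{HMRS} constructed in ZFC a countably compact Boolean group without non-trivial convergent sequences, and Trianon Fraga and Rodrigues \cite{TR} recently obtained such a topology, in ZFC, on every torsion-free Abelian group of cardinality $\cc$.

The Abelian groups that carry a compact group topology were described by Hulanicki \cite{Hu} and Harrison \cite{Ha}. Between the compact and the countably compact groups lie the groups with countably compact powers. By Ginsburg and Saks \cite{GS}, all powers of a space are countably compact iff the space is $p$-compact for some free ultrafilter $p$.

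For these groups, special cases have been settled. Tomita \cite{To98} showed that no non-trivial free Abelian group has a group topology with countably compact $\omega$-th power. Given a selective ultrafilter $p$, Castro-Pereira and Tomita \cite{CT} classified the $p$-compact torsion groups under a hypothesis on cardinal arithmetic, and Bellini, Rodrigues and Tomita \cite{BRT} made $\Q^{(\kappa)}$ $p$-compact without non-trivial convergent sequences for $\kappa=\kappa^\omega$. In ZFC, there are Boolean groups without non-trivial convergent sequences whose $\omega$-th power is countably compact; see \cite{To19} and \cite[Theorem 6.22]{RST}.

Question 9.1 of \cite{BBRT} asks for the classification of the non-torsion, or at least the torsion-free, Abelian groups of cardinality $\cc$ that admit a $p$-compact group topology, with and without the restriction on convergent sequences. Question 9.2 asks whether $\Z^{(\cc)}\times\Q^{(\cc)}$ and $\Z\times\Q^{\cc}$ are $p$-compact, or have countably compact $\omega$-th power, in some group topology.

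In this paper, we obtain the classification for all Abelian groups of cardinality at most $\cc$. An algebraically compact group $G$ with divisible part $D$ is determined by the multiplicities $r(D)$ of $\Q$, $u_{q,n}$ of $\Z(q^n)$ and $v_q$ of the $q$-adic integers, where $q$ is a prime and $1\le n\le\infty$ (see Subsection \ref{sub.ac}). We consider three conditions on these invariants:

\begin{enumerate}[label=(\Alph*)]
\item whenever $u_{q,n}$ is infinite, there is $n'$ with $n\le n'\le\infty$ and $u_{q,n'}\ge\cc$;
\item either $r(D)\ge\cc$, or $D=0$ and for each prime $q$ one of the following holds: $v_q\ge\cc$, or $v_q$ is finite and $u_{q,n}=0$ for all but finitely many $n$;
\item $G$ is bounded or $r(D)\ge\cc$; moreover, for each prime $q$, either $u_{q,\infty}\ge\cc$ or $u_{q,n}=0$ for all but finitely many $n$.
\end{enumerate}

Our main result, Theorem \ref{main}, states that if $|G|\le\cc$, then a) and b) below are equivalent in ZFC, and that they are equivalent to c) for every selective ultrafilter $p$:

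\begin{enumerate}[label=\alph*)]
\item $G$ admits a group topology such that $G^\omega$ is countably compact;
\item $G$ is algebraically compact and satisfies (A) and (B);
\item $G$ admits a $p$-compact group topology.
\end{enumerate}

If the topologies are required to have no non-trivial convergent sequences, the same equivalences hold with (C) in place of (B).

This answers Question 9.1 of \cite{BBRT} from one selective ultrafilter, and answers Question 9.2 negatively in ZFC. The implication c)$\rightarrow$b) holds for every free ultrafilter. We do not know whether ZFC proves that b) implies c) for some $p$. Above $\cc$, we obtain a classification for torsion-free groups under GCH.

Several ideas come from earlier work. The proof of algebraic compactness is the classical one for compact groups, and it extends the obstruction found in \cite{To98}. Describing $p$-limits by homomorphisms on ultrapowers follows \cite{HMRS} and \cite{BRT}. Building characters on countable pieces and extending them by recursion is the method of \cite{BBRT} and its predecessors. The ultrafilters of our ZFC construction, and the deletion of a few indices from each finite window, are adapted from \cite{HMRS} and \cite{TR}. In place of the Kronecker and deletion lemmas of \cite{TR} we use a Riesz product, which works in the presence of torsion and for many sequences at once.

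\subsection{Basic results, notation and terminology}

All groups are Abelian and all group topologies are Hausdorff. We write $r(G)$ for the free rank of $G$, $t(G)$ for its torsion part and $G[n]$ for $\{x\in G:nx=0\}$. The group $G$ is \emph{bounded} if $G=G[n]$ for some $n\ge1$.

For $t\in\T=\mathbb R/\Z$, the distance from $t$ to $0$ is $\|t\|$. A \emph{character} is a homomorphism into $\T$, not necessarily continuous, and $\widehat A$ is the compact group of all characters of $A$. Characters of two subgroups that agree on the intersection have a common extension to $A$. A subgroup of $\widehat A$ that separates points is dense. The unit vectors of $\Z^s$ are $\e_i$, $i<s$, and $|c|=\sum_i|c_i|$ for $c\in\Z^s$.

Let $p$ be a free ultrafilter on $\omega$. A point $x$ is the \emph{$p$-limit} of a sequence $f$ if $f^{-1}[U]\in p$ for each neighborhood $U$ of $x$. A space is \emph{$p$-compact} if each sequence in it has a $p$-limit. Thus $G^\omega$ is countably compact iff for each countable $F\subseteq G^\omega$ there is a free ultrafilter $p$ such that all members of $F$ have $p$-limits. We say that a property holds for \emph{$p$-almost every} $n$ if it holds on a member of $p$.

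We use the following facts, often without mention.

\begin{prop}\label{facts}
\begin{enumerate}
\item Countably compact groups are precompact \cite{CR2}. The topology of a precompact group is generated by its continuous characters \cite{CR1}. These separate points from closed subgroups, and every continuous character of a subgroup extends continuously.
\item The cardinality of an infinite countably compact group is at least $\cc$ and is not a strong limit of countable cofinality \cite{vD}.
\item A countably compact group is bounded or has free rank at least $\cc$ \cite{DS}.\qed
\end{enumerate}
\end{prop}

Selective ultrafilters enter only through the following property \cite{Gr}.

\begin{prop}\label{tree}
Let $p$ be selective and let $U_t\in p$ for each $t\in\omega^{<\omega}$. Then there is a sequence $(n_l:l\in\omega)$ such that $n_l\in U_{(n_0,\dots,n_{l-1})}$ for every $l$ and $\{n_l:l\in\omega\}\in p$.\qed
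\end{prop}

\subsection{Notation for algebraically compact groups}\label{sub.ac}

A group is \emph{algebraically compact} if it is a direct summand of every group that contains it as a pure subgroup. The following facts are in \cite[\S\S38--40]{Fu}. The class is closed under products and direct summands, and contains the bounded groups. Its members are the groups $G=D\oplus R$ with $D$ divisible and $R$ Hausdorff and complete in the $\Z$-adic topology. In this case
\[
D\cong\Q^{(r(D))}\oplus\bigoplus_q\Z(q^\infty)^{(u_{q,\infty})}\qquad\text{and}\qquad R=\prod_qR_q,
\]
where $R_q$ is the $q$-adic completion of $\J_q^{(v_q)}\oplus\bigoplus_{1\le n<\infty}\Z(q^n)^{(u_{q,n})}$ and $\J_q$ is the group of $q$-adic integers. These cardinals determine $G$. For finite $n$, $u_{q,n}$ is the dimension of $(q^{n-1}G)[q]/(q^nG)[q]$ over $\Z(q)$, and $v_q$ is the dimension of $R_q/(t(R_q)+qR_q)$.

We denote by $\Sigma_{q,\kappa}$ the group of countably supported elements of $\J_q^\kappa$. Its countable subsets have compact closures, so it is $p$-compact for every $p$. It is torsion-free and $q$-adically complete, and for infinite $\kappa$ its invariant $v_q$ is $\kappa^\omega$.

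A group $H$ is identified with the constant classes in its ultrapower $H^\omega/p$, where it is pure. So if $H$ is algebraically compact, there is a \emph{retraction} $H^\omega/p\to H$, that is, a homomorphism which is the identity on $H$.

\subsection{Structure of the article}

In Section \ref{sec.nec}, we prove that our conditions are necessary.

In Section \ref{sec.riesz}, we prove the finite approximation lemma for characters.

In Section \ref{sec.schemes}, we choose the ultrafilters, in a form that covers both the selective and the ZFC construction.

In Section \ref{sec.countable}, we produce characters that respect countably many prescribed limits.

In Section \ref{sec.main}, we prescribe all the limits and prove the classification.

In Section \ref{sec.more}, we give examples and treat larger groups. Section \ref{sec.quest} lists some questions.

\section{Necessary conditions}\label{sec.nec}

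In this section, $G$ is a topological group of arbitrary cardinality such that $G^\omega$ is countably compact.

\begin{prop}\label{ac}
$G$ is algebraically compact.
\end{prop}

\begin{proof}
Consider a countable system of linear equations, with integer coefficients and constants from $G$, whose finite subsystems are solvable. For each $k$ choose a solution of the first $k$ equations. An accumulation point of these solutions in $G^\omega$ solves the whole system.

Let $D=\bigcap_nn!G$. For $a\in D$ and $m\ge1$, the system $mx=a$, $x=n!y_n$ $(n\in\omega)$ is finitely solvable. Hence $D$ is divisible, and $G=D\oplus R$ with $\bigcap_nn!R=0$. If $a_n\in R$ and $a_{n+1}-a_n\in n!R$ for all $n$, the system $x-a_n=n!y_n$ $(n\in\omega)$ is finitely solvable. Projecting a solution to $R$, we see that $R$ is $\Z$-adically complete.
\end{proof}

\begin{defin}
A subgroup of $G$ is \emph{definable} if it is the projection to the first coordinate of a closed subgroup of $G^\omega$.
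\end{defin}

The subgroups $nG$ and $G[n]$ are definable, and so are countable intersections of definable subgroups. The $\omega$-th power of a definable subgroup is countably compact.

\begin{lem}\label{shrink}
Let $(H_k:k\in\omega)$ be a decreasing sequence of definable subgroups with intersection $H$. Then every open set containing $H$ contains some $H_k$. Consequently, every continuous character of $H_0$ that vanishes on $H$ vanishes on some $H_k$.
\end{lem}

\begin{proof}
Let $H_j$ be the projection of the closed subgroup $C_j$. Suppose that $U\supseteq H$ is open and $x_k\in H_k\setminus U$ for all $k$. For $j\le k$ choose $w_{j,k}\in C_j$ with first coordinate $x_k$, and let $w_{j,k}=0$ for $j>k$. There is $p$ such that $(x_k)_k$ and all the sequences $(w_{j,k})_k$ have $p$-limits. The $p$-limit of $(x_k)_k$ then lies in $H\setminus U$, a contradiction. The second assertion follows because $\{t:\|t\|<1/4\}$ contains no non-trivial subgroup of $\T$.
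\end{proof}

\begin{teo}\label{necessary}
$G$ satisfies (A) and (B). If $G$ has no non-trivial convergent sequences, then it satisfies (C).
\end{teo}

\begin{proof}
The subgroups $D=\bigcap_nn!G$ and $D[q]$ are definable. By Proposition \ref{facts}, $D=0$ or $r(D)\ge\cc$, and each $u_{q,\infty}$ is finite or at least $\cc$. This gives (A) for $n=\infty$. For a prime $q$, put $S_k=(q^kG)[q]$. These subgroups are definable and their intersection is $D[q]$.

\emph{Condition (A).} Let $n$ be finite and suppose that $u_{q,n'}<\cc$ whenever $n\le n'\le\infty$. We show that $u_{q,n}$ is finite. Put $S=S_{n-1}$. For $k\ge n$, the quotient of $S$ by the closure of $S_k$ is a countably compact group of cardinality less than $\cc$, so it is finite. By Lemma \ref{shrink}, only countably many continuous characters of $S$ vanish on $D[q]$. Since $D[q]$ is finite, $S$ has countably many continuous characters and is metrizable. Its countably compact subgroup $S_n$ is therefore closed, and $S/S_n$ is finite.

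\emph{Condition (B).} Suppose that $D=0$ and fix $q$. The subgroup $R_q=\bigcap_{q\nmid m}mG$ is definable and $\bigcap_kq^kR_q=0$. By Lemma \ref{shrink}, the group $X$ of continuous characters of $R_q$ is a $q$-group.

Suppose first that $(q^kX)[q]$ is infinite for every $k$. Choose linearly independent $\chi_k\in(q^kX)[q]$. The homomorphism $(\chi_k)_k:R_q\to\T[q]^\omega$ has a dense countably compact image, so it is onto. As $\chi_k$ vanishes on $R_q[q^k]+qR_q$, the image of $t(R_q)+qR_q$ consists of finitely supported sequences. Hence $v_q\ge\cc$.

Now suppose that $(q^kX)[q]$ is finite. Then $q^kX$ is the direct sum of a finite group and $\Z(q^\infty)^s$ for some $s\in\omega$. The group of continuous characters of $q^kR_q$ is $X/X[q^k]\cong q^kX$, which is countable. So $q^kR_q$ is metrizable, hence compact, and by duality it is the direct sum of a finite group and $\J_q^s$. Thus $v_q=s$ and $u_{q,n}=0$ for all but finitely many $n$.

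\emph{Condition (C).} If $D=0$ and $G$ is unbounded, choose non-zero $x_k\in k!G$. By Lemma \ref{shrink}, $x_k\to0$. If $D[q]$ is finite and infinitely many $u_{q,n}$ are non-zero, choose $x_k\in S_k\setminus D[q]$. Every open set containing $D[q]$ contains all but finitely many $x_k$, so a subsequence converges to a point of $D[q]$. In both cases the convergent sequence is not eventually constant.
\end{proof}

\section{Finite approximation of characters}\label{sec.riesz}

For a subset $E$ of a group, let $\langle E\rangle_M$ be the set of sums of at most $M$ elements of $E\cup-E$. It has at most $(2|E|+1)^M$ elements. The bound $M$ in the next lemma does not depend on the size of $I$, which is what the ZFC construction requires.

\begin{lem}\label{riesz}
For all $m\ge1$ and $0<\eta<1$ there is a positive integer $M=M(m,\eta)$ with the following property. Let these be given:
\begin{enumerate}[label=\roman*)]
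\item a group $A$ and $E\subseteq A$ with $|E|\le m$;
\item an integer $s\le m$ and a subgroup $\Lambda$ of $\Z^s$;
\item a finite set $I$ and, for $n\in I$, homomorphisms $g_n:\Z^s\to A$ and $\theta_n:\Z^s\to\T$ that vanish on $\Lambda$.
\end{enumerate}
Suppose that for all $(c_n:n\in I)$ in $\Z^s$ with $|c_n|\le M$,
\begin{equation}\label{indep}
\sum_{n\in I}g_n(c_n)\in\langle E\rangle_M\quad\text{implies that}\quad c_n\in\Lambda\text{ for all }n\in I.
\end{equation}
Then there is $\psi\in\widehat A$ such that $\|\psi(a)\|<\eta$ for all $a\in E$ and, for all but at most $\eta|I|$ indices $n\in I$,
\[
\|\psi(g_n(\e_i))-\theta_n(\e_i)\|<\eta\qquad\text{for all }i<s.
\]
\end{lem}

\begin{proof}
Put $\epsilon=\eta^3$. Given at most $m$ continuous characters $\gamma_i$ of a compact group $Y$, let
\[
\tau=\sum_i\sin^2(\pi\gamma_i)\qquad\text{and}\qquad W=(1-\tau/m)^{M-1}\ge0.
\]
By cutting a torus of dimension at most $m$ into small boxes, we see that $Y$ is covered by a number of translates of $\{\tau\le\epsilon/4\}$ bounded in terms of $m$ and $\epsilon$. So this set has Haar measure at least some $\delta=\delta(m,\epsilon)>0$. Hence
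\[
\int W\ge\delta\Big(1-\frac\epsilon{4m}\Big)^{M-1}\quad\text{and}\quad\int\tau W\le\frac\epsilon2\int W+m\Big(1-\frac\epsilon{2m}\Big)^{M-1}.
\]
We can therefore fix $M$, depending only on $m$ and $\eta$, such that $\int\tau W<\epsilon\int W$. Both $W$ and $\tau W$ are trigonometric polynomials whose frequencies are sums of at most $M$ of the characters $\pm\gamma_i$.

We may assume that $I\ne\emptyset$. Let $\tau_*,W_*$ be the functions obtained from $\widehat A$ and the evaluations at the points of $E$. Let $\tau,W$ be those obtained from $Y=\widehat{\Z^s/\Lambda}$ and the evaluations at the $\e_i$. For $\psi\in\widehat A$ put $y_n(\psi)=\psi\circ g_n-\theta_n\in Y$.

Let $P_*$ be one of $W_*,\tau_*W_*$, and let each $P_n$ be one of $W,\tau W$. We claim that
\begin{equation}\label{factor}
\int_{\widehat A}P_*(\psi)\prod_{n\in I}P_n(y_n(\psi))\,d\psi=\int_{\widehat A}P_*\cdot\prod_{n\in I}\int_YP_n .
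\end{equation}
It suffices to check this for monomials with frequencies $a\in\langle E\rangle_M$ and $c_n$, $|c_n|\le M$. If $a=0$ and all $c_n$ are in $\Lambda$, both sides are $1$. Otherwise the right side is $0$, and so is the left side, since $a+\sum_ng_n(c_n)\ne0$ by \eqref{indep}.

By \eqref{factor}, the weight $W_*(\psi)\prod_nW(y_n(\psi))$ has positive integral, and the mean of
\[
\tau_*(\psi)+\frac1{|I|}\sum_{n\in I}\tau(y_n(\psi))
\]
with respect to this weight is less than $2\epsilon$. Choose $\psi$ at which this function is less than $2\epsilon$. Since $\sin^2(\pi t)\ge4\|t\|^2$, it is as required.
\end{proof}

\section{Schemes of ultrafilters}\label{sec.schemes}

Define $\eta_l=2^{-l-3}$, $m_0=1$ and, recursively,
\[
M_l=M(m_l,\eta_l),\qquad N_l=2^l\big((2m_l+1)^{M_l}+1\big),\qquad m_{l+1}=m_l+lN_l+l+1.
\]

We fix a group $G$, a countable set $\mathcal P$ of endomorphisms of $G$ and an increasing sequence $(T_j^*:j\in\omega)$ of subgroups of $G$ with $T_0^*=0$. Given a list $(f_i:i\in\omega)$ of sequences in $G$ and $c\in\Z^l$, we write $f_c=\sum_{i<l}c_if_i$.

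\begin{lem}\label{windows}
For every list $(f_i:i\in\omega)$ there are an infinite $S\subseteq\omega$ and pairwise disjoint \emph{windows} $I_l\subseteq S$ with $|I_l|=N_l$ such that the following holds. Let $l\in\omega$, $T\in\{0,T_l^*\}$ and $n_*=\min I_l$, and let $\Lambda$ be the group of all $c\in\Z^l$ such that $f_c$ is eventually constant modulo $T$ on $S$. Then:
\begin{enumerate}[label=\alph*)]
\item if $c\in\Z^l\setminus\Lambda$, then $f_c$ is eventually one-to-one modulo $T$ on $S$;
\item if $c\in\Lambda$, then $f_c$ takes its eventual value modulo $T$ at each point of $I_l$;
\item if $c_n\in\Z^l$ and $|c_n|\le2M_l$ for $n\in I_l\setminus\{n_*\}$, and $\sum_n(f_{c_n}(n)-f_{c_n}(n_*))\in T$, then all $c_n$ are in $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Every sequence has a constant or a one-to-one subsequence. Diagonalizing over the countably many pairs $(f_c,T)$, we obtain $S$ satisfying a). Since $\Lambda$ is finitely generated, b) holds as soon as $I_l$ lies far enough out in $S$.

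Choose the points of $I_l$ in increasing order. When a point $n>n_*$ is chosen, c) asks that $f_c(n)$ avoid finitely many cosets of $T$, for each of the finitely many $c\notin\Lambda$ with $|c|\le2M_l$. By a), this holds for all large $n\in S$.
\end{proof}

\begin{defin}
A \emph{scheme} is a family $(p_\xi,F_\xi)_{\xi\in\Xi}$ of one of two kinds.

In a \emph{selective scheme}, $\Xi=\{0\}$, $p_0$ is a selective ultrafilter and $F_0=G^\omega$.

In a \emph{window scheme}, $|G|\le\cc$, $\Xi=\cc$, and $(F_\xi:\xi<\cc)$ lists, possibly with repetitions, all countable subgroups of $G^\omega$ that are closed under composition with the members of $\mathcal P$. Each $F_\xi$ comes with a fixed enumeration, for which Lemma \ref{windows} gives $S_\xi$ and windows $I_{\xi,l}$. We fix an almost disjoint family $(L_\xi:\xi<\cc)$ of infinite subsets of $\omega$. Then $p_\xi$ is any ultrafilter that contains all $U\subseteq\omega$ with
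\[
\lim_{l\in L_\xi}\frac{|U\cap I_{\xi,l}|}{N_l}=1.
\]
\end{defin}

The sets $U$ above form a proper filter that contains $S_\xi$ and the cofinite sets. So window schemes exist in ZFC.

For a subgroup $H$ of $G$, write $\Ult_\xi(H)=H^\omega/p_\xi$. If $L\le H$, we regard $\Ult_\xi(L)$ as a subgroup of $\Ult_\xi(H)$. Let $V_\xi(H)$ be the subgroup of $\Ult_\xi(H)$ generated by $H$ and the classes $[f]$ with $f\in F_\xi\cap H^\omega$. Each character $\phi$ of $H$ extends to the character $\phi^\xi$ of $\Ult_\xi(H)$ that sends $[f]$ to the $p_\xi$-limit of $\phi\circ f$.

\begin{defin}
A \emph{realization} on $H$ consists of a precompact group topology on $H$ and retractions $\rho_\xi:\Ult_\xi(H)\to H$, $\xi\in\Xi$, such that $\rho_\xi(x)$ is the $p_\xi$-limit of $x$ for every $x\in V_\xi(H)$.
\end{defin}

Every countable subset of $G^\omega$ is contained in some $F_\xi$. Hence a realization makes $H^\omega$ countably compact, and for a selective scheme it makes $H$ $p_0$-compact. Finite subgroups have an obvious realization.

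\section{Characters for countably many sequences}\label{sec.countable}

We fix a scheme, a subgroup $H$ of $G$ and a sequence $(T_j:j\in\omega)$ of subgroups of $H$ which is either constantly $0$ or equal to $(T_j^*:j\in\omega)$. We assume that each $T_j$ carries a precompact group topology and is a closed topological subgroup of $T_{j+1}$. We write $V_\xi$ for $V_\xi(H)$.

The subgroups $T_j$ will carry the convergent sequences that Lemma \ref{shrink} forces on the torsion part.

\begin{defin}
A character of $H$ is \emph{admissible} if it is continuous on each $T_j$. Let $L\le H$ contain all the $T_j$. A retraction $\rho:\Ult_\xi(L)\to L$ is \emph{admissible} if, for every $j$, it maps $\Ult_\xi(T_j)$ into $T_j$ and sends each $x\in V_\xi\cap\Ult_\xi(T_j)$ to its $p_\xi$-limit in $T_j$.
\end{defin}

For admissible $\phi$ and $\rho$ we have
\begin{equation}\label{adm}
\phi^\xi(x)=\phi(\rho(x))\qquad\text{for all }x\in V_\xi\cap\Ult_\xi(T_j).
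\end{equation}

\begin{lem}\label{dense}
Let $\phi\in\widehat H$ be continuous on $T_l$. Among the characters of $H$ that agree with $\phi$ on $T_l$, those that are continuous on $T_{l+1}$ are dense.
\end{lem}

\begin{proof}
By Proposition \ref{facts}(1), there is at least one such character. As $T_l$ is closed in $T_{l+1}$, the characters of $H$ that vanish on $T_l$ and are continuous on $T_{l+1}$ separate the points of $H/T_l$. So they are dense in $\widehat{H/T_l}$.
\end{proof}

\begin{prop}\label{fusion}
Let the following be given:
\begin{enumerate}[label=\roman*)]
\item admissible retractions $\rho_\xi:\Ult_\xi(H)\to H$, for $\xi\in\Xi$;
\item a non-empty countable $J\subseteq\Xi$ and countable sets $X_\xi\subseteq V_\xi$, for $\xi\in J$;
\item $e\in H$, $j\in\omega$ and $\phi_*\in\widehat H$ continuous on $T_j$.
\end{enumerate}
Then there is an admissible character $\phi$ such that:
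\begin{enumerate}
\item $\phi=\phi_*$ on $T_j$ and $\|\phi(e)-\phi_*(e)\|\le1/4$;
\item $\phi^\xi(x)=\phi(\rho_\xi(x))$ for all $\xi\in J$ and $x\in X_\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $\xi\in J$ we fix a list $(f_i)$ of sequences in $H$, omitting $\xi$ from the notation. For a selective scheme, it contains representatives of all members of $X_\xi$. For a window scheme, it is the fixed enumeration of $F_\xi$, with $0$ in place of the sequences that are not in $H^\omega$. The conclusions of Lemma \ref{windows} remain true after this replacement.

Let $z_i=f_i-\rho_\xi([f_i])$ and $z_c=\sum_ic_iz_i$. Then $[z_c]\in V_\xi$ and $\rho_\xi([z_c])=0$. To obtain (2), it suffices to have $\phi^\xi([z_i])=0$ for all $i$ and all $\xi\in J$. Put
\[
\Lambda_l=\{c\in\Z^l:[z_c]\in\Ult_\xi(T_l)\}.
\]
If $[z_c]-a\in\Ult_\xi(T_l)$ for some $a\in H$, then applying $\rho_\xi$ gives $a\in T_l$. Thus
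\begin{equation}\label{coset}
\text{if $c\in\Z^l\setminus\Lambda_l$, then no coset of $T_l$ contains $z_c(n)$ for $p_\xi$-almost every $n$.}
\end{equation}

\emph{The recursion.} For $l\ge j$ we define $\phi_l\in\widehat H$ continuous on $T_l$, and $E_l\subseteq H$ with $|E_l|\le m_l-l$. We start with $\phi_j=\phi_*$ and $E_j=\{e\}$. Step $l$ is assigned to some $\xi\in J$ and uses a set $I_l\subseteq\omega$ with $|I_l|\le N_l$ and a homomorphism $b:\Z^l\to H$. These will be chosen below so that:
\begin{enumerate}[label=(\roman*)]
\item $b(c)\in T_l$ and $z_c(n)\in T_l$ for $c\in\Lambda_l$ and $n\in I_l$;
\item condition \eqref{indep} holds in $H/T_l$ for $M=M_l$, $\Lambda=\Lambda_l$, $I=I_l$, $g_n(c)=z_c(n)-b(c)$ and $E=E_l\cup\{b(\e_i):i<l\}$.
\end{enumerate}
A step with $I_l=\emptyset$ and $b=0$ is always allowed.

For $n\in I_l$, consider the characters $\sigma$ of $\Z^l$ with $\sigma(c)=\phi_l(z_c(n))$ for all $c\in\Lambda_l$. They form a non-empty compact set. Let $\sigma_n$ be one that minimizes
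\[
w(\sigma)=\sum_{i<l}2^{-i}\|\sigma(\e_i)\|.
\]
Apply Lemma \ref{riesz} with $\theta_n(c)=\sigma_n(c)-\phi_l(z_c(n))$. We obtain a character $\psi$ of $H$ vanishing on $T_l$ and a set $I_l'\subseteq I_l$ with $|I_l'|\ge(1-\eta_l)|I_l|$ such that $\phi'=\phi_l+\psi$ satisfies
\begin{align*}
\|\phi'(a)-\phi_l(a)\|&<\eta_l&&\text{for }a\in E_l,\\
\|\phi'(z_i(n))-\sigma_n(\e_i)\|&<2\eta_l&&\text{for }i<l\text{ and }n\in I_l'.
\end{align*}
By Lemma \ref{dense}, some $\phi_{l+1}$ that agrees with $\phi_l$ on $T_l$ and is continuous on $T_{l+1}$ satisfies the same inequalities. Put $E_{l+1}=E_l\cup\{z_i(n):i<l,\ n\in I_l\}$.

We will also arrange that:
\begin{enumerate}[label=(\roman*)]
\setcounter{enumi}{2}
\item for each $\xi\in J$, the sets $I_l'$ of the steps assigned to $\xi$ are pairwise disjoint, and their union $U_\xi$ belongs to $p_\xi$.
\end{enumerate}

\emph{The choices for a selective scheme.} Let $b=0$ and $I_l=\{n\}$, so that $I_l'=I_l$. Condition (i) holds for $p_0$-almost every $n$ because $\Lambda_l$ is finitely generated. Condition (ii) holds for $p_0$-almost every $n$ by \eqref{coset}. We also require $n$ to exceed the points chosen before. If all other choices are made by a fixed choice function, the set of allowed $n$ depends only on those points. Proposition \ref{tree} then gives (iii).

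\emph{The choices for a window scheme.} Removing finitely many points from each $L_\xi$, $\xi\in J$, we make these sets pairwise disjoint. Steps outside their union have $I_l=\emptyset$ and $b=0$. A step $l\in L_\xi$ is assigned to $\xi$. Let $n_*=\min I_{\xi,l}$ and $b(c)=z_c(n_*)$, so that $g_n(c)=f_c(n)-f_c(n_*)$.

Since $S_\xi\in p_\xi$, \eqref{coset} and Lemma \ref{windows} a) show that $\Lambda_l$ is the group $\Lambda$ of that lemma for $T=T_l$. By b), condition (i) holds for every subset of $I_{\xi,l}$.

Let $a\in\langle E\rangle_{M_l}$. Suppose that $a$ is congruent modulo $T_l$ to a sum $\sum g_n(c_n)$ over $I_{\xi,l}\setminus\{n_*\}$ with $|c_n|\le M_l$. By c), the $c_n$ are unique modulo $\Lambda_l$. If some $c_n$ is not in $\Lambda_l$, delete one such $n$. Doing this for every $a$ and also deleting $n_*$, we are left with a set $I_l$ that satisfies (ii), and
\[
|I_l|\ge N_l-1-(2m_l+1)^{M_l}=(1-2^{-l})N_l.
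\]
Hence $|I_l'|/N_l\to1$ along $L_\xi$, which gives (iii).

\emph{The limit.} Let $\phi$ be an accumulation point of $(\phi_l)$ in $\widehat H$. Then $\phi=\phi_l$ on $T_l$, and $\|\phi-\phi_l\|\le2\eta_l$ on $E_l$. So $\phi$ is admissible and satisfies (1). Moreover,
\begin{equation}\label{close}
\|\phi(z_i(n))-\sigma_n(\e_i)\|\le3\eta_l\qquad\text{for }i<l\text{ and }n\in I_l'.
\end{equation}

Fix $\xi\in J$. For $n\in U_\xi$, let $l(n)$ be the step assigned to $\xi$ with $n\in I'_{l(n)}$. Then $l(n)\to\infty$. By \eqref{close}, it remains to show that $w(\sigma_n)$ has $p_\xi$-limit $0$.

Fix $s\in\omega$. The groups $\Z^s\cap\Lambda_l$, $l\ge s$, increase, so they are equal to a fixed group $\Lambda'$ for all large $l$. Let $y_n$ be the character $c\mapsto\phi(z_c(n))$ of $\Z^s$, and let $y$ be the $p_\xi$-limit of the $y_n$. By \eqref{adm}, $y$ vanishes on $\Lambda'$. So when $l=l(n)$ is large, the character $y_n-y$ of $\Z^s$ and the character $c\mapsto\phi_l(z_c(n))$ of $\Lambda_l$ agree on $\Lambda'$. They have a common extension to $\Z^l$, and the minimality of $w(\sigma_n)$ gives
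\[
w(\sigma_n)\le\sum_{i<s}\|y_n(\e_i)-y(\e_i)\|+2^{-s}.
\]
Thus the $p_\xi$-limit of $w(\sigma_n)$ is at most $2^{-s}$, for every $s$.
\end{proof}

\section{The retractions and the proof of the main theorem}\label{sec.main}

The idea is to begin with any admissible retraction and to add to it a homomorphism that sends each new class of sequences to a new element of an injective summand. A character given on a countable set can then be extended by recursion.

\begin{teo}\label{construction}
Let $H$ and $(T_j)$ be as in Section \ref{sec.countable}. Suppose that $H=H_0\oplus Q$ has infinite cardinality $\kappa=\kappa^\omega\ge|\Xi|$ and that one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item $q^kH=0$ and $Q\cong\Z(q^k)^{(\kappa)}$ for some prime power $q^k$, and all $T_j$ are $0$;
\item $Q\cong\big(\Q\oplus\bigoplus_{q\in\Pi}\Z(q^\infty)\big)^{(\kappa)}$ for some set $\Pi$ of primes, and $T_j=H[d_j]$, where $d_j$ is the largest divisor of $j!$ with no prime factor in $\Pi$.
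\end{enumerate}
In both cases $T_j\subseteq H_0$. Suppose also that there are admissible retractions $\pi_\xi:\Ult_\xi(H_0)\to H_0$ for all $\xi\in\Xi$.

Then $H$ has a realization. If no $T_j$ has a non-trivial convergent sequence, then neither has $H$.
\end{teo}

\begin{proof}
Write $Q=\bigoplus_{\alpha<\omega_1}\bigoplus_{\xi\in\Xi}Q_{\xi,\alpha}$ with each $Q_{\xi,\alpha}\cong Q$. Put
\[
Q_{<\alpha}=\bigoplus_{\beta<\alpha}\bigoplus_{\xi\in\Xi}Q_{\xi,\beta}\qquad\text{and}\qquad H_\alpha=H_0\oplus Q_{<\alpha}.
\]
Each $Q_{<\alpha}$ is injective, as a $\Z/q^k\Z$-module in case (I) and as a $\Z$-module in case (II). Every sequence in $H$ lies in some $H_\alpha$. Define
\[
K_{\xi,0}=H_0+\bigcup_j\Ult_\xi(T_j),\qquad K_{\xi,\alpha}=H_\alpha+\bigcup_{\beta<\alpha}\Ult_\xi(H_\beta)\quad(\alpha>0).
\]

\textbf{Claim 1:} there is a homomorphism $h_{\xi,\alpha}:\Ult_\xi(H_\alpha)\to Q_{\xi,\alpha}$ with kernel $K_{\xi,\alpha}$.

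The quotient $\Ult_\xi(H_\alpha)/K_{\xi,\alpha}$ has cardinality at most $\kappa$, which suffices in case (I). In case (II) we must also check that it has no element of prime order outside $\Pi$. For $\alpha=0$, it is the quotient of $\ker\pi_\xi$ by the sum of its primary components for the primes outside $\Pi$. For $\alpha>0$, it is the quotient of $\Ult_\xi(Q_{<\alpha})$, which has no such elements, by a divisible subgroup, which is a direct summand. This proves the claim.

\emph{The retractions.} Fix $\xi$. By recursion on $\alpha$ we define $\rho_\xi$ on $\Ult_\xi(H_\alpha)$ in the form
\[
\rho_\xi=s_{\xi,\alpha}+h_{\xi,\alpha},
\]
where $s_{\xi,\alpha}$ is a retraction onto $H_\alpha$. We maintain that the $H_0$-component of $\rho_\xi$ is the projection onto $\Ult_\xi(H_0)$ followed by $\pi_\xi$.

Let $s_{\xi,0}=\pi_\xi$. For $\alpha>0$, the part of $\rho_\xi$ defined so far and the identity of $H_\alpha$ agree on the intersection of their domains. Together they give a homomorphism $K_{\xi,\alpha}\to H_\alpha$. Its $H_0$-component extends to $\Ult_\xi(H_\alpha)$ by the formula just given, and its $Q_{<\alpha}$-component extends by injectivity. This defines $s_{\xi,\alpha}$.

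Since $h_{\xi,\alpha}$ vanishes on $K_{\xi,\alpha}$, these definitions cohere and give an admissible retraction $\rho_\xi:\Ult_\xi(H)\to H$. Let $\Gamma$ be the group of admissible characters $\phi$ with $\phi^\xi=\phi\circ\rho_\xi$ on $V_\xi$ for every $\xi$.

\textbf{Claim 2:} if $e\in H$ and $\phi_*\in\widehat H$ is continuous on $T_j$, there is $\phi\in\Gamma$ with $\phi=\phi_*$ on $T_j$ and $\|\phi(e)-\phi_*(e)\|\le1/4$.

By closing off, we find a countable subgroup $A$ containing $e$, a non-empty countable $J\subseteq\Xi$ and countable sets $X_\xi\subseteq V_\xi$, $\xi\in J$, such that:
\begin{enumerate}[label=(\roman*)]
\item $A$ is closed under the projections onto $H_0$ and onto each $Q_{\xi,\alpha}$;
\item if a non-zero $a\in A$ lies in $h_{\xi,\alpha}[V_\xi\cap\Ult_\xi(H_\alpha)]$, then $\xi\in J$ and $a=h_{\xi,\alpha}(x)$ for some $x\in X_\xi\cap\Ult_\xi(H_\alpha)$;
\item each $x\in X_\xi$ has a representative in $A^\omega$, and $\rho_\xi(x)\in A$.
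\end{enumerate}
Let $\psi$ be the character given by Proposition \ref{fusion}. We define $\phi$ on $H_\alpha$ by recursion so that $\phi=\psi$ on $H_0$ and on $A\cap H_\alpha$, and $\phi^\xi=\phi\circ\rho_\xi$ on $V_\xi\cap\Ult_\xi(H_\beta)$ for all $\xi$ and all $\beta<\alpha$. At limit stages we take unions.

Suppose that $\phi$ is defined on $H_\alpha$, and fix $\xi$. On $V=V_\xi\cap\Ult_\xi(H_\alpha)$ consider the character
\[
x\mapsto\phi^\xi(x)-\phi(s_{\xi,\alpha}(x)).
\]
It vanishes on $V\cap K_{\xi,\alpha}$. Indeed, an element of this intersection is a constant plus an element of $V_\xi\cap\Ult_\xi(T_i)$ for some $i$, if $\alpha=0$, or of $V_\xi\cap\Ult_\xi(H_\beta)$ for some $\beta<\alpha$. So \eqref{adm} or the inductive hypothesis applies. Hence the character equals $\phi'\circ h_{\xi,\alpha}$ for a character $\phi'$ of $h_{\xi,\alpha}[V]$.

Let $a\in A\cap h_{\xi,\alpha}[V]$ be non-zero and take $x$ as in (ii). By (iii), $\phi^\xi(x)=\psi^\xi(x)$ and $s_{\xi,\alpha}(x)=\rho_\xi(x)-a\in A\cap H_\alpha$. Therefore
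\[
\phi'(a)=\psi^\xi(x)-\psi(s_{\xi,\alpha}(x))=\psi(\rho_\xi(x))-\psi(s_{\xi,\alpha}(x))=\psi(a).
\]
So we may define $\phi$ on $Q_{\xi,\alpha}$ as a common extension of $\phi'$ and of the restriction of $\psi$ to $A\cap Q_{\xi,\alpha}$. Doing this for all $\xi$ defines $\phi$ on $H_{\alpha+1}$. By (i) and the choice of $\phi'$, the inductive requirements are met. This proves the claim.

\emph{The topology.} Give $H$ the topology generated by $\Gamma$. If $e\ne0$, some character $\phi_*$ has $\|\phi_*(e)\|\ge1/3$, so Claim 2 with $j=0$ shows that the topology is Hausdorff. By the definition of $\Gamma$, we have a realization. By Claim 2, it induces the given topology on each $T_j$.

Finally, suppose that $H$ has a non-trivial convergent sequence. Let $\alpha$ be least such that $H_\alpha$ contains a one-to-one sequence $f$ converging to $0$, and choose $\xi$ with $f\in F_\xi$. Then $\rho_\xi([f])=0$, so $h_{\xi,\alpha}([f])=0$ and $[f]\in K_{\xi,\alpha}$. Thus infinitely many terms of $f$ lie in one coset of some $T_j$, if $\alpha=0$, or of some $H_\beta$ with $\beta<\alpha$. The differences of consecutive such terms are non-zero and converge to $0$ in that subgroup. The second case contradicts the minimality of $\alpha$, so some $T_j$ has a non-trivial convergent sequence.
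\end{proof}

We now cut the torsion into pieces to which case (I) applies. Let $G$ be algebraically compact with $|G|\le\cc$, suppose that (A) holds, and let $q$ be a prime with $u_{q,\infty}<\cc$. Then $u_{q,\infty}$ is finite.

We can split the positive integers into consecutive finite intervals so that, in each interval, either all $u_{q,n}$ are finite or the last one equals $\cc$. To do so, end an interval at each $n$ with $u_{q,n}=\cc$, and use singletons beyond all such $n$. By (A), the invariants at these singletons are finite.

\begin{defin}
The \emph{block} $B_{q,i}$ is the sum of the groups $\Z(q^n)^{(u_{q,n})}$ over the $n$ in the $i$-th interval. We put $C_q=\prod_iB_{q,i}$.
\end{defin}

The group $C_q$ is $q$-adically complete, has cardinality at most $\cc$ and has the same invariants $u_{q,n}$ as $G$ for finite $n$. Each block is finite or satisfies (I) with $\kappa=\cc$. In the second case the retractions $\pi_\xi$ exist because bounded groups are algebraically compact. Thus Theorem \ref{construction} gives:

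\begin{cor}\label{blocks}
For any scheme, each subgroup of $G$ isomorphic to a block has a realization without non-trivial convergent sequences.\qed
\end{cor}

\begin{teo}\label{main}
Let $G$ be an Abelian group of cardinality at most $\cc$. The following are equivalent:
\begin{enumerate}[label=\alph*)]
\item $G$ admits a group topology such that $G^\omega$ is countably compact;
\item $G$ is algebraically compact and satisfies (A) and (B).
\end{enumerate}
If $p$ is a selective ultrafilter, they are also equivalent to:
\begin{enumerate}[label=\alph*)]
\setcounter{enumi}{2}
\item $G$ admits a $p$-compact group topology.
\end{enumerate}
The same equivalences hold if the topologies in a) and c) are required to have no non-trivial convergent sequences and (B) is replaced by (C).
\end{teo}

\begin{proof}
Clearly c) implies a). By Proposition \ref{ac} and Theorem \ref{necessary}, a) implies b) in both versions. Note that (C) implies (B).

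Assume b). We will specify $\mathcal P$ and $(T_j^*)$ and show that, for any scheme, $G$ has a group topology in which each $f\in F_\xi$ has a $p_\xi$-limit. Under (C), the topology will have no non-trivial convergent sequences. A window scheme then gives a), and a selective scheme gives c).

\emph{Case 1: $D=0$.} If $v_q=\cc$, a comparison of invariants gives $R_q\cong C_q\oplus\Sigma_{q,\cc}$. Otherwise, by (B), $C_q$ is bounded and $R_q\cong C_q\oplus\J_q^{v_q}$ with $v_q$ finite. So $G$ is a countable product of blocks and of groups that are $p$-compact for every $p$.

Let $\mathcal P$ consist of the projections onto the factors and let $T_j^*=0$. Topologize the blocks by Corollary \ref{blocks} and give $G$ the product topology. Each coordinate of a member of $F_\xi$ belongs to $F_\xi$ and has a $p_\xi$-limit, as required. Under (C), $G$ is bounded. It is then a finite product of blocks and has no non-trivial convergent sequences.

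\emph{Case 2: $r(D)=\cc$.} Let $\Pi=\{q:u_{q,\infty}=\cc\}$. For $q\notin\Pi$, let $B_q$ be the $q$-adic completion of $\bigoplus_iB_{q,i}$. It is a direct summand of $R_q$ with a torsion-free complement.

We identify $B_q$ with the group of all $(x_i)\in C_q$ such that, for each $k$, $x_i\in q^kB_{q,i}$ for all but finitely many $i$. This subgroup is pure in $C_q$. It contains $t(C_q)$, because the cyclic summands of $B_{q,i}$ have order at least $q^i$. Put
\[
B=\prod_{q\notin\Pi}B_q\qquad\text{and}\qquad C=\prod_{q\notin\Pi}C_q.
\]
Then $B$ is algebraically compact and pure in $C$, so there is a retraction $\lambda:C\to B$. Also $B[d]=C[d]$ for all $d\ge1$.

Write $G=H_0\oplus Q$ with $Q$ as in (II) for $\kappa=\cc$, and $H_0=B\oplus H'$. Here $H'$ is algebraically compact and each $H'[d_j]$ is finite. Let $\mathcal P$ consist of the projections of $G$ onto the blocks $B_{q,i}$, $q\notin\Pi$, and let
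\[
T_j=T_j^*=G[d_j]=C[d_j]\oplus H'[d_j].
\]
Given a scheme, fix realizations on the blocks as in Corollary \ref{blocks}, with retractions $\rho_{\xi,q,i}$. Give $C$ the product topology. Topologize $T_j$ as the product of the subspace $C[d_j]$ and a finite discrete group. Then $T_j$ is precompact and is a closed topological subgroup of $T_{j+1}$.

On $\Ult_\xi(H')$ let $\pi_\xi$ be any retraction onto $H'$. For $x\in\Ult_\xi(B)$ with coordinates $x_{q,i}\in\Ult_\xi(B_{q,i})$, let
\[
\pi_\xi(x)=\lambda\big((\rho_{\xi,q,i}(x_{q,i}))_{q,i}\big).
\]
This defines a retraction $\pi_\xi:\Ult_\xi(H_0)\to H_0$.

We check that it is admissible. If $x\in\Ult_\xi(T_j)$, its $H'$-component is constant, and the point $(\rho_{\xi,q,i}(x_{q,i}))_{q,i}$ lies in $C[d_j]=B[d_j]$, where $\lambda$ is the identity. So $\pi_\xi(x)\in T_j$. If moreover $x\in V_\xi(G)$, then $x_{q,i}\in V_\xi(B_{q,i})$ by the choice of $\mathcal P$. Hence $\pi_\xi(x)$ is the $p_\xi$-limit of $x$ in $T_j$.

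By Theorem \ref{construction}, $G$ has a realization. Under (C), each $q\notin\Pi$ has only finitely many non-zero blocks. Each $T_j$ then embeds in the product of a finite group and finitely many blocks. So no $T_j$ has a non-trivial convergent sequence, and neither has $G$.
\end{proof}

\section{More examples}\label{sec.more}

\subsection{Groups of cardinality $\cc$}

The group $\Z$ is not algebraically compact, so Proposition \ref{ac} answers \cite[Question 9.2]{BBRT}.

\begin{ex}
No group with a direct summand $\Z$ admits a group topology with countably compact $\omega$-th power. In particular, none of $\Z^{(\cc)}\times\Q^{(\cc)}$, $\Z\times\Q^{(\cc)}$ and $\Z\times\Q^{\cc}$ is $p$-compact in any group topology, for any $p$.
\end{ex}

For torsion-free groups, Theorem \ref{main} takes the following form.

\begin{cor}
A torsion-free group $G$ of cardinality $\cc$ admits a group topology with countably compact $\omega$-th power iff it is algebraically compact and either $r(D)=\cc$, or $D=0$ and each $v_q$ is finite or equal to $\cc$. The topology can be chosen without non-trivial convergent sequences iff $r(D)=\cc$. The same holds for $p$-compact topologies when $p$ is selective.\qed
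\end{cor}

\begin{ex}
In ZFC, the groups $\mathbb R$, $\T$ and $\mathbb R\oplus\J_q$ admit group topologies without non-trivial convergent sequences whose $\omega$-th powers are countably compact.
\end{ex}

Algebraic compactness together with the conditions of \cite{DT} is not sufficient.

\begin{ex}
Let $A$ be the $q$-adic completion of $\J_q^{(\omega)}$. It is algebraically compact, torsion-free and of cardinality $\cc$, but it fails (B). On the other hand, $\mathbb R\oplus A$ satisfies (A) and (C).

The group $G=\mathbb R\oplus\prod_{n\ge1}\Z(q^n)^{(\omega)}$ is algebraically compact, has free rank $\cc$, and each $dG[n]$ is trivial or has cardinality $\cc$. It fails (A).
\end{ex}

\subsection{Direct summands}

The next result shows that algebraic compactness is the only restriction inherited by direct summands.

\begin{teo}
Let $p$ be a selective ultrafilter. A group $A$, of any cardinality, is a direct summand of a group that admits a $p$-compact group topology without non-trivial convergent sequences iff $A$ is algebraically compact.
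\end{teo}

\begin{proof}
Necessity follows from Proposition \ref{ac}. For sufficiency, take an infinite $\kappa=\kappa^\omega\ge|A|$. Apply Theorem \ref{construction} to $A\oplus(\Q\oplus\Q/\Z)^{(\kappa)}$, with $H_0=A$ and $\Pi$ the set of all primes.
\end{proof}

\subsection{Torsion-free groups of arbitrary cardinality}

\begin{teo}\label{gch}
Assume GCH. Let $p$ be a selective ultrafilter and let $G$ be a torsion-free group. The following are equivalent:
\begin{enumerate}
\item $G$ admits a $p$-compact group topology;
\item $G$ admits a group topology such that $G^\omega$ is countably compact;
\item $G$ is algebraically compact, $\delta=r(D)$ is $0$ or an infinite cardinal with $\delta^\omega=\delta$, and for each prime $q$, either $v_q$ is finite, or $v_q\le\delta$, or $v_q^\omega=v_q$.
\end{enumerate}
\end{teo}

\begin{proof}
It is clear that (1) implies (2). Assume (3). If $\delta>0$, let $H_0$ be the product of the $R_q$ with $v_q\le\delta$. Then $H_0\oplus D$ has cardinality $\delta$, and Theorem \ref{construction} with $\Pi=\emptyset$ makes it $p$-compact. Each remaining $R_q$ is isomorphic to a finite power of $\J_q$ or to $\Sigma_{q,v_q}$. Products of $p$-compact groups are $p$-compact, so (1) holds.

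Assume (2). By Proposition \ref{ac}, $G$ is algebraically compact. The condition on $\delta$ follows from GCH and Proposition \ref{facts}, applied to the countably compact group $D$.

Suppose that $v=v_q$ is infinite, $v>\delta$ and $v^\omega>v$. If $v=\omega$, then $D=0$ and (B) fails. So $v$ is an uncountable strong limit of countable cofinality. The subgroup $H=\bigcap_{q\nmid m}mG=D\oplus R_q$ is definable and $\bigcap_kq^kH=D$. The closure $N$ of $D$ in $H$ has cardinality at most $2^{2^\delta}<v$, so $L=H/N$ has cardinality at least $v$.

By Lemma \ref{shrink}, the group $X$ of continuous characters of $L$ is a $q$-group. Its subgroup $X[q]$ is the group of continuous characters of $L/\overline{qL}$. This quotient is countably compact and has cardinality at most $|H/qH|=v$. By Proposition \ref{facts}(2), its cardinality is less than $v$. Since $v$ is a strong limit, $|X[q]|<v$. Hence $|X|<v$ and $|L|\le\cc^{|X|}<v$, a contradiction.
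\end{proof}

Some hypothesis on cardinals is needed in Theorem \ref{gch}. Bellini and Tomita \cite{BT} forced a $p$-compact group topology on $\Q^{(\lambda)}$ for a cardinal $\lambda$ of countable cofinality.

\section{Questions}\label{sec.quest}

Theorem \ref{main} uses a selective ultrafilter only for condition c).

\begin{quest}
Does ZFC prove that every algebraically compact group of cardinality $\cc$ satisfying (A) and (B) admits a $p$-compact group topology for some $p$? Is this true for $\Z(2)^{(\omega)}\oplus\Z(4)^{(\cc)}$?
\end{quest}

For mixed groups above the continuum, one has to compare the free rank of the divisible part with the size of its torsion.

\begin{quest}
Assume GCH. Does $\Q^{(\omega_1)}\oplus\Z(2^\infty)^{(\omega_2)}$ admit a $p$-compact group topology for some $p$?
\end{quest}

Sequentially compact groups have countably compact $\omega$-th power, so the results of Section \ref{sec.nec} apply to them.

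\begin{quest}
Which of the groups in Theorem \ref{main} admit a sequentially compact group topology?
\end{quest}

\end{document}
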